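\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheoremstyle{custom}{9pt}{9pt}{\upshape}{}{\bfseries}{}{0.4em}{}
\swapnumbers \theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{custom}
\newtheorem{nr}[subsection]{}

\newcommand{\df}{\emph}
\newcommand{\sub}[1]{\langle #1\rangle}
\newcommand{\tto}{\nrightarrow}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\App}{\mathbf{App}}
\newcommand{\Cls}{\mathbf{Cls}}
\newcommand{\KlAlg}{\mathbf{KlAlg}}
\newcommand{\RelAlg}{\mathbf{RelAlg}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Top}{\mathbf{Top}}
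\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathbf{V}}
\renewcommand{\L}{\mathbf{L}}
\newcommand{\TM}{T_{\!_M}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Barr's theorem beyond ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the monads on $\Set$ whose Barr extension is computed by neighborhood systems, as it is for ultrafilters. The necessary and sufficient condition is a Beck--Chevalley condition in which dummy variables are allowed. It holds for monads whose Barr extension is not even a lax extension. In particular, closure spaces in which the empty set is closed are exactly the relational algebras of the superextension monad, and convexity spaces are the relational median algebras. For a frame $\L$, the $\L$-valued topological spaces are the relational algebras of some monad if and only if $\L$ is Boolean. Approach spaces are not the relational algebras of any monad.
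\end{abstract}

\section{Introduction}

In \cite{Barr}, Barr attached to every $\Set$-monad $\T$ a category $\RelAlg(\T)$ of relational algebras, and proved that for the ultrafilter monad $\U$ one has
\[
\Top\cong\RelAlg(\U)\ .
\]
His definition involves no datum other than the monad. Topological spaces are also determined by their neighborhood systems, and G\"ahler \cite{Gahler} expressed this fact by means of the filter monad $\F$ and its order:
\[
\Top\cong\KlAlg(\F)\ .
\]
Seal \cite{Seal} showed that the Kleisli algebras of any suitably ordered monad are lax algebras, for a lax extension built from the order, and applied this to closure spaces and fuzzy topological spaces. His theorem generalizes the description of topologies by \emph{filter} convergence. We ask how far the description by \emph{ultrafilter} convergence reaches. For which monads are Barr's relational algebras governed by neighborhood systems? And which of the spaces in \cite{Seal} are relational algebras in Barr's sense?

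The existing theory answers the first question when $\T$ is weakly cartesian, that is, when its functor and its multiplication satisfy the Beck--Chevalley condition. The Barr extension is then an associative lax extension, and lax algebras for such extensions are Kleisli algebras of another monad \cite[Chapter IV]{HST}. This hypothesis is very restrictive \cite{CHJ}. One can also pass from an ordered monad to a smaller one by restricting its lax extension (see \cite{SS} and \cite[Chapter IV]{HST}), and approach spaces have been described in this way \cite{CV}. The extension so obtained need not be Barr's, however, and remains part of the data. We reserve the name ``relational algebra'' for Barr's notion.

Our main result, Theorem \ref{main}, applies to an arbitrary monad $\T$. It gives a necessary and sufficient condition for the Barr extension of $\T$ to be computed, on reflexive relations, by the Kleisli composition of an ordered monad $\N$ that $\T$ generates under suprema. The monad $\N$ is then unique, and
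\[
\RelAlg(\T)\cong\KlAlg(\N)\ .
\]
The condition is that of a weakly cartesian monad, except that terms may contain variables which cancel out. This is enough to admit majority operations, and with them de Groot's superextension $\lambda$ \cite{deGroot}. We obtain in this way a second theorem of Barr's type,
\[
\Cls_0\cong\RelAlg(\lambda)\ ,
\]
where $\Cls_0$ is the category of closure spaces whose empty set is closed. Thus, Barr's two axioms yield topological spaces when they are imposed on ultrafilters, and closure spaces when they are imposed on maximal linked systems.

Section \ref{prelim} defines neighborhood monads and derives the isomorphism they induce. Section \ref{exist} determines when they exist. In Section \ref{clos} we treat closure spaces, with values in any complete lattice carrying a Kleene negation, as well as convexity spaces. Section \ref{fuz} settles the second question for topologies with values in a frame: a suitable monad exists exactly when the frame is Boolean. The obstruction found there also applies to metric and approach spaces, and it excludes every flat lax extension to relations. The use of non-flat extensions in \cite{Seal} and \cite{CV} therefore cannot be avoided by a better choice of monad.

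\section{Preliminary result}\label{prelim}

We begin by fixing notation for terms, in which the later computations are most easily carried out. The axiom of choice is used throughout.

\begin{nr}
\textbf{Terms.} Let $\T=(T,e,m)$ be a $\Set$-monad. Its functor preserves injections, so we regard $TY$ as a subset of $TX$ when $Y\subseteq X$. We abbreviate $e_X(x)$ to $x$. For $f:I\to TX$, put $f^*:=m_X\cdot Tf$. If $f$ is given as a family $(t_i)_{i\in I}$ and $u\in TI$, then
\[
u\sub{t_i}:=f^*(u)
\]
is the result of substituting $t_i$ for each variable $i$. For $u\in T(K+I)$ we write $u\sub{s_k;t_i}$, and similarly for more summands.

The subalgebra of $TX\times TY$ generated by a family $(t_i,s_i)_{i\in I}$ consists of the pairs $(u\sub{t_i},u\sub{s_i})$ with $u\in TI$. The relational composite of two such subalgebras is again a subalgebra.

For relations $r:X\tto Y$ and $q:Y\tto Z$, the composite is $q\cdot r:X\tto Z$. For $B\subseteq Y$, put $r[B]:=\{x\,|\,x\,r\,y\text{ for some }y\in B\}$. The sets $r[y]:=r[\{y\}]$ are the \df{fibers} of $r$, and $r$ is \df{surjective} if none of them is empty.
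\end{nr}

\begin{nr}
\textbf{Relational algebras.} Given $r:TX\tto Y$, let $\tilde r:TX\tto TY$ be the subalgebra generated by the pairs $(t,y)$ with $t\,r\,y$. In terms of the Barr extension $\overline T$, this is $\tilde r=\overline Tr\cdot m_X^\circ$. A \df{relational $\T$-algebra} is a set $X$ with a relation $r:TX\tto X$ that is \df{reflexive} and \df{transitive}:
\begin{enumerate}[$(R_1)$]
\item $x\,r\,x$ for all $x\in X$ ,
\item $t\,\tilde r\,s$ and $s\,r\,x$ imply $t\,r\,x$ .
\end{enumerate}
We also write $t\to x$ for $t\,r\,x$. The morphisms of $\RelAlg(\T)$ are the maps $f$ for which $t\to x$ implies $Tf(t)\to f(x)$. The Eilenberg--Moore algebras are the relational algebras whose structure is a map.
\end{nr}

\begin{nr}
\textbf{Ordered monads.} A $\Set$-monad $\N$ is \df{ordered} if each $NX$ is a partially ordered set with all non-empty suprema, each Kleisli extension $\varphi^*:NY\to NX$ preserves these suprema, and $\varphi\le\psi$ implies $\varphi^*\le\psi^*$ in the pointwise order. Unlike the monads factoring through complete lattices in \cite{Seal}, such a monad need not have bottom elements.

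A \df{Kleisli $\N$-algebra} is a set $X$ with a map $\alpha:X\to NX$ such that
\[
e_X\le\alpha\qquad\text{and}\qquad\alpha^*\cdot\alpha\le\alpha\ .
\]
The morphisms $f:(X,\alpha)\to(Y,\beta)$ of $\KlAlg(\N)$ are the maps with $Nf\cdot\alpha\le\beta\cdot f$.
\end{nr}

\begin{nr}\label{nbhd}
\textbf{Neighborhood monads.} Suppose that $\T$ is a submonad of an ordered monad $\N$. A surjective relation $r:TX\tto Y$ then defines a map
\[
\alpha_r:Y\to NX\ ,\qquad\alpha_r(y):=\bigvee r[y]\ .
\]
We call $\N$ a \df{neighborhood monad} for $\T$ if
\begin{enumerate}[$(N_1)$]
\item every element of $NX$ is the supremum of a non-empty subset of $TX$ ,
\item $t\,\tilde r\,s\iff t\le\alpha_r^*(s)$, for every reflexive $r:TX\tto X$ and all $s,t\in TX$ .
\end{enumerate}
The implication from left to right in $(N_2)$ always holds, since $t_i\,r\,y_i$ for all $i$ gives $u\sub{t_i}\le u\sub{\alpha_r(y_i)}=\alpha_r^*(u\sub{y_i})$.

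The model for this definition is the monad of proper filters, which is a neighborhood monad for $\U$ (compare \cite{HT}, and see Proposition \ref{boolean}). The next argument follows the pattern of the main proof in \cite{Seal}.
\end{nr}

\begin{prop}\label{iso}
If $\N$ is a neighborhood monad for $\T$, then $r\mapsto\alpha_r$ is a concrete isomorphism $\RelAlg(\T)\cong\KlAlg(\N)$. Its inverse sends $\alpha$ to the relation given by $t\,r_\alpha\,x\iff t\le\alpha(x)$.
\end{prop}

\begin{proof}
Let $(X,r)$ be a relational algebra. If $t\le\alpha_r(x)$, then $t\,\tilde r\,x$ by $(N_2)$, and so $t\,r\,x$ by $(R_1)$ and $(R_2)$. Hence $r_{\alpha_r}=r$. Clearly $e_X\le\alpha_r$, and by $(N_1)$ and $(N_2)$,
\[
\alpha_r^*(\alpha_r(x))=\bigvee_{s\in r[x]}\alpha_r^*(s)=\bigvee\tilde r[r[x]]\le\alpha_r(x)\ .
\]
Conversely, let $(X,\alpha)$ be a Kleisli algebra, and $r=r_\alpha$. Then $r$ is reflexive, and $\alpha_r=\alpha$ by $(N_1)$. If $t\,\tilde r\,s$ and $s\,r\,x$, then $t\le\alpha^*(s)\le\alpha^*(\alpha(x))\le\alpha(x)$, so $r$ is transitive. Since $Nf$ preserves non-empty suprema, $Nf(\alpha(x))\le\beta(f(x))$ holds exactly when $Tf(t)\le\beta(f(x))$ for all $t\in r[x]$. The morphisms therefore correspond.
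\end{proof}

\section{A neighborhood monad for $\T$}\label{exist}

\begin{nr}
\textbf{Beck--Chevalley up to dummy variables.} Let $g:I\to Y$ be a surjection and $(s_j)_{j\in J}$ a family in $TY$, and form the pullback
\[
P:=\{(p,j)\in TI\times J\,|\,Tg(p)=s_j\}\ .
\]
Let $K$ be a set, and $\bullet$ a new variable. We say that $\T$ satisfies $(W)$ if the following holds for all such data:
\begin{enumerate}
\item[$(W)$] whenever $u\in T(K+I)$ and $v\in TJ$ satisfy $u\sub{\bullet;g(i)}=v\sub{s_j}$ in $T(\{\bullet\}+Y)$, there is $w\in T(K+I+P)$ with
\[
w\sub{k;i;p}=u\ \text{ in }T(K+I)\qquad\text{and}\qquad w\sub{k;i;j}=v\ \text{ in }T(K+I+J)\ .
\]
\end{enumerate}
Here $\bullet$ replaces every variable of $K$, and the variable $(p,j)\in P$ is replaced by $p$ and by $j$ respectively. The variables in $K+I$ are the dummy ones: they may occur in $w$, but they must cancel in the last equation.
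\end{nr}

\begin{rem}
Weakly cartesian monads satisfy $(W)$ with $w\in TP$. Indeed, $u\in TI$ because $T$ preserves inverse images. As the naturality square of $m$ at $g$ is a weak pullback, $u$ lifts to an element of $T^2I$ that has the same image in $T^2Y$ as $v$. Weak preservation of the pullback $P$ then provides $w$.
\end{rem}

\begin{nr}
\textbf{The padded extension.} For $r:TX\tto Y$, let $S_r$ be the subalgebra of $TX\times T(X+Y)$ generated by the pairs $(x,x)$ with $x\in X$ and the pairs $(t,y)$ with $t\,r\,y$. The sum $X+Y$ is disjoint even if $X=Y$. Put
\[
\hat r:=S_r\cap(TX\times TY)\ .
\]
Explicitly, write $r=\{(t_i,y_i)\,|\,i\in I\}$. Then $t\,\hat r\,s$ means that some $u\in T(X+I)$ satisfies $u\sub{x;t_i}=t$ and $u\sub{x;y_i}=s$. Note that $\tilde r\le\hat r$.
\end{nr}

\begin{lem}\label{cut}
Suppose that $\T$ satisfies $(W)$, and let $r:TX\tto Y$ be a relation.
\begin{enumerate}[i)]
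\item If $u\in T(K+Y)$ and $u\sub{\bullet;y}=s\in TY$, then $u=s$.
\item If $t_i\,r\,y_i$ for all $i\in I$, and $u\in T(K+I)$ satisfies $u\sub{\bullet;y_i}=s\in TY$, then $u\sub{a_k;t_i}\ \hat r\ s$ for every family $(a_k)_{k\in K}$ in $TX$.
\item If $r$ is surjective, then $\hat q\cdot\hat r\le\widehat{q\cdot\tilde r}$ for every $q:TY\tto Z$.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{i)} Apply $(W)$ with $g=1_Y$, $J=\{j\}$, $s_j=s$ and $v=j$, so that $P=\{(s,j)\}$. We get $w\sub{k;y;s}=u$ and $w\sub{k;y;j}=j$. Substituting $s$ for $j$ in the second equation gives $u=s$.

\textit{ii)} By \textit{i)}, we have $u\sub{k;y_i}=s$ in $T(K+Y)$, and hence $u\sub{a_k;y_i}=s$ in $T(X+Y)$. It remains to apply $u$ to the pairs $(a_k,a_k)$ and $(t_i,y_i)$, all of which lie in $S_r$.

\textit{iii)} Write $r=\{(t_i,y_i)\,|\,i\in I\}$ and $q=\{(s_h,z_h)\,|\,h\in H\}$, and suppose that $t\,\hat r\,s$ and $s\,\hat q\,n$. There are $u\in T(X+I)$ and $v\in T(Y+H)$ with
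\[
t=u\sub{x;t_i}\ ,\quad s=u\sub{x;y_i}\ ,\quad s=v\sub{y;s_h}\ ,\quad n=v\sub{y;z_h}\ .
\]
Apply $(W)$ with $K=X$, the surjection $g(i)=y_i$, and $J=Y+H$, where $s_y:=y$. We obtain $w\in T(X+I+P_Y+P_H)$, where $P_Y$ and $P_H$ are the parts of $P$ over $Y$ and $H$. Substituting $t_i$ for $i$ in the first equation of $(W)$ gives
\[
t=w\sub{x;\,t_i;\,p\sub{t_i};\,p\sub{t_i}}\ .
\]
In the second equation, substitute $\bullet$ for the variables in $X+I+Y$, and $z_h$ for $h$. This gives
\[
w\sub{\bullet;\bullet;\bullet;z_h}=v\sub{\bullet;z_h}=n\ .
\]
For $(p,h)\in P_H$ we have $p\sub{y_i}=s_h$, so $p\sub{t_i}\,\tilde r\,s_h$ and $s_h\,q\,z_h$. The claim now follows from \textit{ii)}, applied to $q\cdot\tilde r$ with $K=X+I+P_Y$.
\end{proof}

\begin{nr}\label{closed}
\textbf{Closed sets of terms.} A non-empty set $A\subseteq TX$ may be viewed as a surjective relation $TX\tto\{z\}$, where $z$ is a new variable. Its \df{closure} is
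\[
c(A):=\hat A[z]=\{u\sub{x;t_i}\,|\,u\in T(X+I),\ t_i\in A\text{ for all }i\in I,\ u\sub{x;z}=z\}\ .
\]
The operator $c$ is extensive and monotone. Singletons are closed, as one sees by substituting $t$ for $z$ in $u\sub{x;z}=z$. If $r:TX\tto Y$ is surjective and $t\in c(r[y])$, then $(t,y)\in S_r$. Closing the fibers of $r$ therefore changes neither $S_r$ nor $\hat r$. In particular, $c$ is idempotent.

Let $NX$ be the set of non-empty closed subsets of $TX$, ordered by inclusion. Non-empty suprema are closures of unions, and we identify $t\in TX$ with $\{t\}\in NX$.

Suppose now that $(W)$ holds, and that $r:TX\tto Y$ is surjective. For non-empty $B\subseteq TY$, the set $\tilde r[B]$ is non-empty, and Lemma \ref{cut}~\textit{iii)} with $q=B$ gives
\[
\tilde r[B]\subseteq\hat r[B]\subseteq\hat r[c(B)]\subseteq c(\tilde r[B])\ .
\]
We may thus define
\begin{equation}\tag{$\ast$}
r^*(B):=c(\tilde r[B])=c(\hat r[B])=c(\hat r[c(B)])\ .
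\end{equation}
This set depends only on $c(B)$ and on the closures of the fibers of $r$. A map $\varphi:Y\to NX$ is the same thing as a surjective relation $TX\tto Y$ with closed fibers, so $(\ast)$ defines $\varphi^*:NY\to NX$.
\end{nr}

\begin{prop}\label{construct}
If $\T$ satisfies $(W)$, then the sets $NX$, the maps $x\mapsto\{x\}$ and the extensions $\varphi^*$ form a neighborhood monad for $\T$.
\end{prop}

\begin{proof}
If $f:Y\to TX$ is viewed as a map into $NX$, then $\tilde f[s]$ is the singleton $\{m_X\cdot Tf(s)\}$. Hence $(\ast)$ restricts to the Kleisli extension of $\T$, and $e_X^*$ is the identity of $NX$.

Let $\varphi:Y\to NX$ and $y\in Y$. Clearly $\varphi(y)\subseteq\tilde\varphi[y]$. Conversely, let $t=u\sub{t_i}$ with $t_i\in\varphi(y_i)$ and $u\sub{y_i}=y$. Apply Lemma \ref{cut}~\textit{ii)} to the restriction of $\varphi$ to $\{y\}$, taking for $K$ the set of indices with $y_i\ne y$. We get $t\in c(\varphi(y))=\varphi(y)$. Thus $\varphi^*(\{y\})=\varphi(y)$.

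For associativity, let $\psi:Z\to NY$ and put $q:=\psi\cdot\tilde\varphi:TX\tto Z$. The closure of $q[z]$ is $\varphi^*(\psi(z))$, so $(\varphi^*\cdot\psi)^*=q^*$. Moreover,
\[
\tilde q\le\tilde\psi\cdot\tilde\varphi\le\hat q\ .
\]
The first inequality holds because $\tilde\psi\cdot\tilde\varphi$ is a subalgebra containing the generators of $\tilde q$, and the second follows from Lemma \ref{cut}~\textit{iii)}. By $(\ast)$, every $C\in NZ$ therefore satisfies
\[
q^*(C)=c(\tilde\varphi[\tilde\psi[C]])=\varphi^*(\tilde\psi[C])=\varphi^*(\psi^*(C))\ .
\]
So $\N$ is a monad, and $\T$ is a submonad of it.

By $(\ast)$, the map $\varphi^*$ preserves closures of unions and is monotone in $\varphi$. Hence $\N$ is ordered, and $(N_1)$ is obvious. For $(N_2)$, let $r:TX\tto X$ be reflexive. Since $\alpha_r^*(s)=c(\tilde r[s])$, it suffices to show that $\tilde r[s]$ is closed. Let $t=u\sub{x;t_i}$ with $t_i\,\tilde r\,s$ and $u\sub{x;z}=z$. The subalgebra $\tilde r$ contains all pairs $(x,x)$ and $(t_i,s)$, so it contains $(t,u\sub{x;s})=(t,s)$.
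\end{proof}

\begin{thm}\label{main}
A $\Set$-monad $\T$ has a neighborhood monad if and only if it satisfies $(W)$. In that case, every neighborhood monad $\N$ for $\T$ is isomorphic, as an ordered monad containing $\T$, to the monad of non-empty closed sets of terms, and there is a concrete isomorphism
\[
\RelAlg(\T)\cong\KlAlg(\N)\ .
\]
\end{thm}

\begin{proof}
By Propositions \ref{iso} and \ref{construct}, only necessity and uniqueness remain. Let $\N$ be a neighborhood monad for $\T$. Applying $(N_2)$ to the least reflexive relation shows that comparable elements of $TX$ are equal.

We first prove that every surjective $r:TX\tto Y$ satisfies
\begin{equation}\tag{$\ast\ast$}
t\,\hat r\,s\iff t\le\alpha_r^*(s)\ .
\end{equation}
If $t=u\sub{x;t_i}$ and $s=u\sub{x;y_i}$ with $t_i\,r\,y_i$, then $t\le u\sub{x;\alpha_r(y_i)}=\alpha_r^*(s)$. Conversely, suppose that $t\le\alpha_r^*(s)$. Put $Z=X+Y$, and let $q:TZ\tto Z$ consist of $r$ and all pairs $(z,z)$. Then $t\le\alpha_q^*(s)$ in $NZ$, so $t\,\tilde q\,s$ by $(N_2)$. Let $f:TZ\to TX$ be a homomorphism that fixes each $x\in X$ and sends each $y\in Y$ into $r[y]$. The homomorphism $f\times1_{TZ}$ maps the generators of $\tilde q$ into $S_r$ and fixes $(t,s)$. Hence $t\,\hat r\,s$.

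Consider now the data of $(W)$, and put $s=v\sub{s_j}$. Define $\rho:Y\to NI$ by $\rho(y)=\bigvee g^{-1}\{y\}$. Then $Ng\cdot\rho=e_Y$ and $e_I\le\rho\cdot g$. For $p\in TI$, it follows that
\[
p\le\rho^*(s_j)\iff Tg(p)\le s_j\iff(p,j)\in P\ .
\]
By $(N_1)$, we get $\rho^*(s_j)=\bigvee P[j]$. Let $\sigma$ be the composite of $\rho$ with $NI\to N(K+I)$, and view $P$ as a surjective relation $T(K+I)\tto J$. Then $\alpha_P(j)=\sigma^*(s_j)$, so $\alpha_P^*(v)=\sigma^*(s)$. Put $\kappa=\bigvee K$, which is not needed if $K$ is empty. Substituting $\kappa$ for $\bullet$ and $\sigma(y)$ for $y$ in the hypothesis of $(W)$, we find
\[
u\le u\sub{\kappa;\sigma(g(i))}=\sigma^*(s)=\alpha_P^*(v)\ .
\]
By $(\ast\ast)$ we have $u\,\hat P\,v$, which is the conclusion of $(W)$.

For uniqueness, $(\ast\ast)$ with a one-element set $Y$ says that $t\le\bigvee A$ if and only if $t\in c(A)$. Together with $(N_1)$, this shows that $n\mapsto\{t\in TX\,|\,t\le n\}$ is an order isomorphism from $NX$ onto the non-empty closed sets, sending $t$ to $\{t\}$. By $(\ast)$ and $(\ast\ast)$, the two Kleisli extensions agree on $TY$. They preserve non-empty suprema, so they agree everywhere.
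\end{proof}

\begin{rem}
The property in Lemma \ref{cut}~\textit{i)} is a form of the preservation of ``1/4-iso pullbacks'', which Goncharov, Hofmann, Nora, Schr\"oder and Wild \cite{GHNSW} showed to be necessary for a functor to have a flat lax extension. It fails for groups, as the term $y\,k_1k_2^{-1}$ shows, so the group monad has no neighborhood monad. We stress that $(W)$ characterizes the existence of a neighborhood monad. We do not claim that it follows from the mere existence of an isomorphism between $\RelAlg(\T)$ and some category of Kleisli algebras.
\end{rem}

\section{Closure spaces}\label{clos}

In \cite{Seal}, up-sets are proposed as the filters of a convergence theory for closure spaces. We now find the corresponding ultrafilters.

\begin{nr}\label{functionals}
\textbf{Monads of functionals.} Let $\L$ be a complete lattice with $\bot\ne\top$, and identify $a\in\L$ with the constant map in $\L^X$. The monotone maps $\L^X\to\L$ form a monad $\D_\L$, with
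\[
e_X(x)(A)=A(x)\qquad\text{and}\qquad u\sub{\varphi_i}(A)=u(i\mapsto\varphi_i(A))\ .
\]
We denote the pointwise order of functionals by $\sqsubseteq$. The \emph{opposite} order $\le$ makes $\D_\L$ an ordered monad, whose suprema are pointwise infima. For $\L=\two$, this is the up-set monad $\D$ of \cite{Seal}.

Let $\T$ be a submonad of $\D_\L$, and $r=\{(t_i,y_i)\,|\,i\in I\}$ a reflexive relation $TX\tto X$. For $A\in\L^X$, define $\inte_rA\in\L^X$ and $A^\flat,A^\natural\in\L^I$ by
\[
\inte_rA(x):=\bigwedge_{t\in r[x]}t(A)\ ,\qquad A^\flat(i):=t_i(A)\ ,\qquad A^\natural(i):=A(y_i)\ .
\]
By reflexivity, each of $A^\flat\le B^\flat$ and $A^\natural\le B^\natural$ implies $A\le B$. Also, $B^\natural\le A^\flat$ is equivalent to $B\le\inte_rA$. The non-trivial implication of $(N_2)$ now takes the form of an extension property:
\begin{enumerate}
\item[$(E)$] if $s,t\in TX$ satisfy $s(\inte_rA)\le t(A)$ for all $A$, then some $u\in TI$ satisfies $u(A^\flat)=t(A)$ and $u(A^\natural)=s(A)$ for all $A$.
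\end{enumerate}
\end{nr}

\begin{nr}
\textbf{The superextension monad.} A \df{Kleene negation} on $\L$ is an order-reversing involution $a\mapsto a'$ such that $a\le a'$ and $b'\le b$ imply $a\le b$. No distributivity is required. Examples are provided by the unit interval with $a'=1-a$, all finite chains, and all complete ortholattices. Call $a$ and $b$ \df{orthogonal} if $a\le b'$. This relation is symmetric, and two suprema are orthogonal as soon as each term of one is orthogonal to each term of the other.

A monotone functional $\varphi$ is \df{linked} if
\[
a\le\varphi(a)\qquad\text{and}\qquad\varphi(A')\le\varphi(A)'
\]
for all $a\in\L$ and $A\in\L^X$. It then fixes the constants, since $\varphi(a)\le\varphi(a')'\le a$. It is \df{self-dual} if moreover $\varphi(A')=\varphi(A)'$ for all $A$. The linked functionals form a submonad $\N_\L$ of $\D_\L$ that is closed under non-empty pointwise infima, and the self-dual ones form a submonad $\lambda_\L$ of $\N_\L$. Comparable self-dual functionals are equal, for $s\sqsubseteq t$ gives $t(A)=t(A')'\le s(A')'=s(A)$.

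For $\L=\two$, a self-dual functional is a \df{maximal linked system}, that is, a maximal non-empty family of subsets of $X$ any two of which meet. So $\lambda:=\lambda_\two$ is the \df{superextension monad}.
\end{nr}

\begin{lem}\label{separate}
Let $\L$ carry a Kleene negation. For every linked $\varphi$ and every $C\in\L^X$, there is a self-dual $t$ with $\varphi\sqsubseteq t$ and $t(C)=\varphi(C)$.
\end{lem}

\begin{proof}
Put $\varphi_C(A)=\varphi(A)\vee\varphi(C)'$ if $C'\le A$, and $\varphi_C(A)=\varphi(A)$ otherwise. To see that $\varphi_C$ is linked, we compare the terms of $\varphi_C(A)$ with those of $\varphi_C(A')$. The terms $\varphi(A)$ and $\varphi(A')$ are orthogonal by hypothesis. If $C'\le A$, then $\varphi(A')\le\varphi(C)$, so $\varphi(A')$ is orthogonal to $\varphi(C)'$. The case $C'\le A'$ is symmetric. If both inequalities hold, then $C'\le C$, and the Kleene condition shows that $a=\bigwedge_xC(x)$ satisfies $a'\le a$. Since $a\le\varphi(C)$, we get $\varphi(C)'\le\varphi(C)$, so $\varphi(C)'$ is orthogonal to itself.

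The pointwise supremum of a non-empty chain of linked functionals is linked. By Zorn's lemma, there is a $\sqsubseteq$-maximal linked $t$ with $\varphi_C\sqsubseteq t$. Maximality gives $t=t_A$ for all $A$, so $t$ is self-dual. Finally, $t(C)=t(C')'\le\varphi_C(C')'\le\varphi(C)$.
\end{proof}

\begin{nr}
\textbf{$\L$-closure spaces.} An object of $\Cls_0(\L)$ is a set $X$ with a monotone, extensive and idempotent map $\gamma:\L^X\to\L^X$ that fixes the constants. The fixed points of $\gamma$ are called \df{closed}, and $f:X\to Y$ is a morphism if $B\cdot f$ is closed whenever $B$ is. Thus, $\Cls_0:=\Cls_0(\two)$ is the category of closure spaces with $\gamma(\emptyset)=\emptyset$.
\end{nr}

\begin{thm}\label{closure}
If $\L$ carries a Kleene negation, then $\N_\L$ is a neighborhood monad for $\lambda_\L$, and there is a concrete isomorphism
\[
\RelAlg(\lambda_\L)\cong\Cls_0(\L)\ ,
\]
under which $t\to x$ if and only if $t(A)\le\gamma(A)(x)$ for all $A\in\L^X$. In particular $\RelAlg(\lambda)\cong\Cls_0$, and a maximal linked system converges to $x$ exactly when $x$ lies in the closure of each of its members.
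\end{thm}

\begin{proof}
Lemma \ref{separate} gives $(N_1)$. To verify $(E)$, define a monotone functional on $\L^I$ by
\[
\varphi(G):=\bigvee\{t(A)\,|\,A^\flat\le G\}\ \vee\ \bigvee\{s(B)\,|\,B^\natural\le G\}\ .
\]
Clearly $a\le\varphi(a)$. We compare the terms of $\varphi(G)$ and $\varphi(G')$, using that $(-)^\flat$ and $(-)^\natural$ commute with negation. If $A^\flat\le G$ and $B^\flat\le G'$, then $B\le A'$, so $t(B)\le t(A)'$. The same argument applies to two terms in $s$. If $A^\flat\le G$ and $B^\natural\le G'$, then $B^\natural\le(A')^\flat$, so
\[
s(B)\le s(\inte_r(A'))\le t(A')=t(A)'\ .
\]
The remaining case is symmetric. Hence $\varphi$ is linked, and there is a self-dual $u$ with $\varphi\sqsubseteq u$. Then $t\sqsubseteq u\sub{t_i}$ and $s\sqsubseteq u\sub{y_i}$. All four functionals are self-dual, so both inequalities are equalities. This proves $(E)$.

It remains to identify $\KlAlg(\N_\L)$. If we put $\inte A(x)=\alpha(x)(A)$, the axioms for $\alpha$ say that $\inte$ is an interior operator fixing the constants. Every such operator arises in this way, because $\inte(A')\le A'\le(\inte A)'$. The condition on morphisms reads $(\inte B)\cdot f\le\inte(B\cdot f)$. Passing to $\gamma(A)=(\inte(A'))'$ gives $\KlAlg(\N_\L)\cong\Cls_0(\L)$, and Proposition \ref{iso} completes the proof.
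\end{proof}

\begin{rem}
By Theorem \ref{main}, the monad $\lambda$ satisfies $(W)$. Its functor does not preserve inverse images: the majority term $u\in\lambda\{k,i_1,i_2\}$ satisfies $u\sub{\bullet;y,y}=y$, but does not lie in $\lambda\{i_1,i_2\}$. The Barr extension of a functor is a lax extension only when the functor preserves weak pullbacks (see \cite{GHNSW}), so that of $\lambda$ is not one.

Theorem \ref{closure} also contains an analogue of Manes' theorem on compact Hausdorff spaces. Every linked family extends to a maximal one. Hence the Eilenberg--Moore algebras of $\lambda$ are the closure spaces in which distinct points lie in disjoint open sets, and every non-empty linked family of closed sets has a common point. These are the binary structures familiar from the theory of supercompactness; compare Zarichnyi's description \cite{Zarichnyi} of the algebras of the superextension monad on compacta.
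\end{rem}

\begin{nr}
\textbf{Convexity spaces.} A \df{convexity space} is an object of $\Cls_0$ whose closure operator preserves directed unions. Let $\M$ be the finitary part of $\lambda$, so that $MX$ is the union of the sets $\lambda F$ for finite $F\subseteq X$. This is the monad of median algebras. Both notions are treated in \cite{vdV}.
\end{nr}

\begin{cor}
The monad $\M$ satisfies $(W)$, and $\RelAlg(\M)$ is concretely isomorphic to the category of convexity spaces.
\end{cor}

\begin{proof}
Let $NX$ consist of the linked functionals $\two^X\to\two$ that preserve filtered intersections. These form a submonad of $\N_\two$ that contains $\M$ and is closed under non-empty pointwise infima. Its Kleisli algebras are the convexity spaces. We verify $(N_1)$ and $(E)$ by compactness of the Cantor cube $\two^X$.

Let $\varphi\in NX$. For finite $F\subseteq X$, put $\varphi^F(A)=\varphi(A\cup F')$. These functionals decrease to $\varphi$ as $F$ grows. The closed sets $\{A\,|\,\varphi^F(A)=\varphi^F(A')=\top\}$ therefore have empty intersection, so $\varphi^F$ is linked for all large $F$. Given $C\subseteq X$, we also have $\varphi^F(C)=\varphi(C)$ for all large $F$. Lemma \ref{separate}, applied on $F$, now yields $(N_1)$.

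Let $r,s,t$ be as in $(E)$. For finite $q\subseteq r$, the set $\{A\,|\,s(\inte_qA)=\top,\ t(A)=\bot\}$ is closed. These sets form a filtered family, whose intersection is empty because $s$ depends on finitely many variables. So one of them is empty. Choose a finite $F$ over which $s$, $t$ and the corresponding $q$ are defined, and add to $q$ the pairs $(x,x)$ with $x\in F$. Property $(E)$ for $\lambda$, applied on $F$, gives $t\,\tilde q\,s$ by a term in finitely many variables. Hence $t\,\tilde r\,s$ for $\M$.
\end{proof}

\begin{ex}
The up-set monad $\D$ also satisfies $(W)$, but its relational algebras carry twice as much structure. Let $\N$ be the submonad of $\D\times\D$ formed by the pairs $\varphi\sqsubseteq\psi$, ordered by inclusion of the intervals they bound. It contains $\D$ as the diagonal, and $(N_1)$ is clear. With $\cl_rA(x)=\bigvee_{t\in r[x]}t(A)$, the inequality $t\le\alpha_r^*(s)$ means that
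\[
s(\inte_rA)\le t(A)\le s(\cl_rA)\quad\text{for all }A\ .
\]
Since $A^\flat\le B^\natural$ is equivalent to $\cl_rA\le B$, the functional $\varphi$ defined in the proof of Theorem \ref{closure} then satisfies $\varphi(A^\flat)=t(A)$ and $\varphi(B^\natural)=s(B)$. This proves $(N_2)$. A relational $\D$-algebra is therefore a set with an interior operator and an unrelated closure operator.
\end{ex}

\section{Many-valued topologies}\label{fuz}

\begin{nr}
\textbf{$\L$-valued topological spaces.} Let $\L$ be a frame with $\bot\ne\top$. The functionals that preserve finite infima form a submonad of $\D_\L$. This is the $\L$-valued filter monad of \cite{Seal} for the operation $\wedge$, and $\Top(\L)$ is its category of Kleisli algebras. Its objects may equally be given by subframes of $\L^X$. The full subcategory $\Top_s(\L)$ of \df{stratified} spaces consists of those in which all constants are open, that is, $a\le\alpha(x)(a)$ for all $a$ and $x$. Many-valued filters and ultrafilters are studied in \cite{Hohle}.
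\end{nr}

\begin{prop}\label{boolean}
Let $\L$ be a complete Boolean algebra, and $\U_\L$ the monad of Boolean homomorphisms $\L^X\to\L$. Then $\U_\L$ has a neighborhood monad, and $\RelAlg(\U_\L)\cong\Top(\L)$. The same holds for $\Top_s(\L)$ and the monad of those homomorphisms that fix the constants.
\end{prop}

\begin{proof}
Let $NX$ consist of the functionals that preserve finite infima and $\bot$. This is an ordered submonad of $\D_\L$, whose Kleisli algebras are those of $\Top(\L)$. For $(N_1)$, we argue as for Sikorski's extension theorem. Given $\varphi\in NX$ and $C\in\L^X$, put $b=\varphi(C)$ and
\[
\varphi_C(A):=(b\wedge\varphi(A))\vee(b'\wedge\varphi(A\vee C))\ .
\]
Then $\varphi_C\in NX$, $\varphi\sqsubseteq\varphi_C$ and $b'\le\varphi_C(C')$. Pointwise suprema of non-empty chains remain in $NX$, so there is a $\sqsubseteq$-maximal $t\in NX$ with $\varphi_C\sqsubseteq t$. Since $t=t_A$ for all $A$, the functional $t$ preserves complements. It is thus a Boolean homomorphism, and $t(C)=b$.

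For $(E)$, put
\[
\varphi(G):=\bigvee\{t(A)\wedge s(B)\,|\,A^\flat\wedge B^\natural\le G\}\ .
\]
This functional preserves finite infima, because $s$, $t$, $(-)^\flat$ and $(-)^\natural$ do. If $A^\flat\wedge B^\natural=\bot$, then $B\le\inte_r(A')$ and $s(B)\le t(A)'$. Hence $\varphi(\bot)=\bot$. Any Boolean homomorphism $u$ with $\varphi\sqsubseteq u$ satisfies $t\sqsubseteq u\sub{t_i}$ and $s\sqsubseteq u\sub{y_i}$, and comparable homomorphisms are equal.

In the stratified case, add the condition $a\le\varphi(a)$ to the definition of $NX$. Both constructions respect it, and a homomorphism satisfying it fixes the constants.
\end{proof}

\begin{nr}\label{flat}
\textbf{Flat extensions.} Recall that a lax extension $\TM$ of $T$ to relations is monotone and satisfies $Tf\le\TM f$, $(Tf)^\circ\le\TM f^\circ$ and $\TM q\cdot\TM r\le\TM(q\cdot r)$. The objects of $\Alg(\T,\two)$ are given by the reflexive relations $r$ with $r\cdot\TM r\le r\cdot m_X$. The extension is \df{flat} if $\TM1_X=1_{TX}$ for all $X$.

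Every lax extension contains the Barr extension, so $\Alg(\T,\two)$ is a full subcategory of $\RelAlg(\T)$. It is closed under initial structures, that is, under intersections of structures and their inverse images along maps. If $\TM$ is flat, then $\TM f=Tf$ for every map $f$, so $\Alg(\T,\two)$ contains the Eilenberg--Moore algebras.

For the monads of Theorem \ref{closure} and Proposition \ref{boolean}, there is a flat extension with $\Alg(\T,\two)=\RelAlg(\T)$, namely the restriction of the Kleisli extension of \cite{Seal}. For $r:X\tto Y$, it relates $t$ to $s$ when
\[
s\big(y\mapsto\textstyle\bigwedge_{x\in r[y]}A(x)\big)\le t(A)\quad\text{for all }A\in\L^X\ .
\]
The axioms of a lax extension are immediate, and flatness holds because comparable elements of $TX$ are equal. For reflexive $r:TX\tto X$, property $(E)$ gives $\TM r\cdot m_X^\circ\le\tilde r$, so the two transitivity laws agree.
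\end{nr}

\begin{nr}
\textbf{Finite $\V$-categories.} Let $\V$ be a complete lattice with a monoid structure $\otimes$ that has unit $\top$ and preserves finite suprema, including $\bot$, in each variable. A \df{finite $\V$-category} is a finite set $X$ with a map $d:X\times X\to\V$ such that
\[
d(x,x)=\top\qquad\text{and}\qquad d(x,y)\otimes d(y,z)\le d(x,z)\ .
\]
Morphisms satisfy $d(x,y)\le d(f(x),f(y))$. Any map $X\times X\to\V$ generates such a structure, in which $d(x,y)$ is the supremum of the products along paths from $x$ to $y$. Paths without repeated points suffice, because the unit is $\top$.

A relational algebra is \df{discrete} if $t\to x$ holds only for $t=x$. This is the least structure on a given set $X$, and it is initial for $e_X:X\to TX$.
\end{nr}

\begin{prop}\label{obstruction}
Let $\T$ be any monad, and $\A$ a full subcategory of $\RelAlg(\T)$ that contains the free algebras and is closed under initial structures. Let $\A_0$ be the full subcategory of finite objects of $\A$ that admit a morphism to the discrete one-point object. If $\A_0$ is concretely isomorphic to the category of finite $\V$-categories, then $v\otimes v=v$ for all $v\in\V$.
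\end{prop}

\begin{proof}
Let $t(x,y)\in T\{x,y\}$ satisfy $t(x,x)=x$, and let $G$ be the least structure in $\A$ on $\{x,y,z\}$ with $t(x,y)\to z$. A map $f$ from $G$ to an object of $\A$ is a morphism exactly when $t(f(x),f(y))\to f(z)$. In particular, $G$ lies in $\A_0$. Denote its $\V$-category structure by $d_G$, and put
\[
a=d_G(x,z)\ ,\quad b=d_G(y,z)\ ,\quad\bar a=d_G(z,x)\ ,\quad\bar b=d_G(z,y)\ .
\]
In every object of $\A_0$, the relation $t(x_0,y_0)\to z_0$ is then equivalent to
\begin{equation}\tag{$\dagger$}
a\le d(x_0,z_0)\ ,\quad b\le d(y_0,z_0)\ ,\quad\bar a\le d(z_0,x_0)\ ,\quad\bar b\le d(z_0,y_0)\ .
\end{equation}
The map $\pi:G\to T\{x,y\}$ that fixes $x,y$ and sends $z$ to $t$ is a morphism into the free algebra. So the subspace $\{x,y\}$ of $G$ is discrete. Concrete isomorphisms preserve subspaces and least structures, whence $d_G(x,y)=d_G(y,x)=\bot$. Consequently,
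\[
a\otimes\bar b=\bot=b\otimes\bar a\ .
\]
By $(\dagger)$, we have $t(z,y)\to z$ in $G$, and transitivity yields $t(t(x,y),y)\to z$. Applying $\pi$, we obtain the identity
\[
t(t(x,y),y)=t(x,y)\ .
\]

Consider the $\V$-category on $\{x,y,z,w\}$ generated by the inequalities $(\dagger)$ for $t(x,y)\to z$ and $t(z,y)\to w$. Inspection of the paths gives
\[
d(x,w)=(a\otimes a)\vee(a\otimes\bar b\otimes b)=a\otimes a\ ,\qquad
d(w,x)=(\bar a\otimes\bar a)\vee(\bar b\otimes b\otimes\bar a)=\bar a\otimes\bar a\ .
\]
By transitivity and the identity above, $t(x,y)\to w$ holds in this object. So $(\dagger)$ gives $a\le a\otimes a$ and $\bar a\le\bar a\otimes\bar a$, and both elements are idempotent. Exchanging the variables of $t$ shows the same for $b$ and $\bar b$.

Now let $v\in\V$, and let $v_0$ be the supremum of the idempotents below $v$, which is itself idempotent. Let $X_v$ be the $\V$-category on $\{x,y\}$ with $d(x,y)=v$ and $d(y,x)=\bot$. Since $X_v$ lies in $\A_0$, any term $t$ that converges in $X_v$ satisfies $t(x,x)=x$. Its convergence is thus expressed by inequalities $(\dagger)$ with idempotent left-hand sides, and these remain valid in $X_{v_0}$. The identity map is therefore a morphism $X_v\to X_{v_0}$, so $v=v_0$.
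\end{proof}

\begin{thm}
For a frame $\L$ with $\bot\ne\top$, the following are equivalent:
\begin{enumerate}[i)]
\item $\L$ is a Boolean algebra;
\item $\Top(\L)$ is concretely isomorphic to $\RelAlg(\T)$ for some monad $\T$;
\item $\Top(\L)$ is concretely isomorphic to $\Alg(\T,\two)$ for some monad $\T$ with a flat lax extension.
\end{enumerate}
The same holds with $\Top_s(\L)$ in place of $\Top(\L)$.
\end{thm}

\begin{proof}
By Proposition \ref{boolean} and \ref{flat}, condition \textit{i)} implies the other two.

For the converses we use Proposition \ref{obstruction}. The least structure on one point has every element of $\L$ open, so in all cases $\A_0$ consists of the finite stratified spaces. Let $\V$ be the set of maps $f:\L\to\L$ that preserve finite infima and satisfy $a\le f(a)$. Give it the reverse pointwise order and the product $f\otimes g=g\cdot f$. Suprema in $\V$ are pointwise infima, finite ones are preserved by $\otimes$, and the identity is the top element.

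On a finite set $X$, each $A\in\L^X$ is the infimum of the maps that agree with $A$ at one point and take the value $\top$ elsewhere. A stratified neighborhood system can therefore be written uniquely as
\[
\alpha(z)(A)=\bigwedge_{x\in X}d(x,z)(A(x))\qquad\text{with }d(x,z)\in\V\ .
\]
Testing on the same maps shows that the two axioms of a Kleisli algebra, and the condition on morphisms, become those of a $\V$-category. Hence \textit{ii)} and \textit{iii)} each imply that all elements of $\V$ are idempotent.

For $b\in\L$, the map $f(a)=b\vee(b\Rightarrow a)$ lies in $\V$, where $\Rightarrow$ is the Heyting implication. We have $f(\bot)=b\vee\neg b$ and $f(f(\bot))=\top$. So $b\vee\neg b=\top$, and $\L$ is Boolean.
\end{proof}

\begin{cor}
Neither the category $\App$ of approach spaces nor the category of Lawvere metric spaces is concretely isomorphic to $\RelAlg(\T)$ for a monad $\T$, or to $\Alg(\T,\two)$ for a flat lax extension.
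\end{cor}

\begin{proof}
Both categories have a single structure on one point. Their finite objects are the finite $\V$-categories for $\V=([0,\infty],\ge,+)$, since in an approach space the distance from a point to a finite set is the least of its distances to the singletons \cite{Lowen}. Addition is not idempotent, so Proposition \ref{obstruction} applies.
\end{proof}

\end{document}
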